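\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{T-Duality of super $p$-brane cocycles\\ in all frames and on curved superspace}
\author{Claude}
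\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cohomology of type II super-Minkowski spacetime twisted by the superstring 3-cocycle. It is a free module of rank one over the ring of functions on a product of two pure spinor cones, and its generator is the D-brane cocycle. We deduce that super $L_\infty$-algebraic T-duality, along a torus of any dimension and any causal type, carries D-brane cocycles to D-brane cocycles and acts as the identity on this ring. We show that the T-duality class of type IIA super-Minkowski spacetime has exactly six members up to isomorphism, two of which are not Lorentzian. Finally we remove the hypothesis of flatness. On a connected supermanifold subject only to the lowest type II constraints, the RR super-flux is unique up to a real factor, it exists locally precisely if one vector vanishes, and Hori's transform identifies the super-fluxes of T-dual torus bundles. The T-duality theorem of Fiorenza, Sati and Schreiber is the case of flat superspace and one spacelike direction.
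\end{abstract}

\tableofcontents

\section{Introduction}

A duality of string theory should act on all branes of the theory at once, and it should respect supersymmetry. One would like to know how much of the duality these two requirements already force. For T-duality the question can be made precise, because the couplings of the type II string and of the D-branes to their background are governed, in each super-tangent space, by cocycles on the supersymmetry algebra. The string contributes a 3-cocycle $\mu$. The D$p$-branes contribute cochains $\mu_{Dp}$ whose sum is annihilated by $d_\mu=d-\mu\wedge$ \cite{CAIB,Sa}. Together they form a homomorphism from super-Minkowski spacetime to the $L_\infty$-algebra that models rational twisted K-theory.

\medskip
Fiorenza, Sati and Schreiber \cite[Theorem 5.3]{FSS} proved that, after double dimensional reduction along one spacelike direction, an isomorphism $\phi_T$ of coefficient $L_\infty$-algebras turns the IIA homomorphism into the IIB homomorphism. Giotopoulos, Sati and Schreiber \cite{GSS} extended this to tori, up to the simultaneous dualization of all $1+9$ directions. Both results concern flat superspace and one explicitly given cocycle on each side. This raises three questions. Which other twisted cocycles are there? Which super Lie algebras can be reached by T-duality? Does the theorem persist on curved superspace? Here we answer all three.

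\medskip
The answers rest on one computation. In section \ref{Frames} we attach a super Lie algebra $\ft$ with a 3-cocycle $\mu$ to every hyperbolic basis, or \emph{frame}, of $\R^{10,10}$. Types IIA and IIB come from two particular frames. In every frame $d_\mu$ is Clifford multiplication by one and the same null vector, and the twisted complex is therefore the tensor product of two chiral complexes. We find the cohomology of the chiral complex in section \ref{SpinorComplex}. The outcome, Theorem \ref{Cohomology} in section \ref{Cocycles}, is
$$
  H\big(\CE(\ft),d_\mu\big)\;=\;(A\otimes A)\cdot C\,,
$$
where $A$ is the coordinate ring of the cone of pure spinors in ten dimensions and $C=\sum_p\mu_{Dp}$. Thus every twisted cocycle is, up to a coboundary, a polynomial multiple of the D-brane cocycle. No Lorentz invariance is assumed.

\medskip
In section \ref{Toroidal} we deduce T-duality for every frame and every torus (Theorem \ref{FlatTDuality}). It takes the form of a commuting triangle
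\begin{equation}\label{Triangle}
  \vcenter{\xymatrix@C=8em@R=1.2em{
    & \fk_n^{\epsilon+n}
    \\
    \mathfrak{b}
    \ar[ur]^{\red(\tilde\mu,\tilde C)}
    \ar[dr]_{\red(\mu,C)}
    \\
    & \fk_n^{\epsilon} \ar[uu]^{\simeq}_{\phi_T}
  }}
\end{equation}
in which $\mathfrak b$ is the common base of two dual super-spacetimes and $\fk^\epsilon_n$ is twisted $K^\epsilon$ reduced on an $n$-torus. The same theorem describes T-duality on the whole twisted cohomology and shows that Hori's formula is essentially the only possible one there. In section \ref{Six} we show that the frames exhaust the T-duality class of type IIA and fall into six isomorphism classes (Theorem \ref{Classification}). Four are the types IIA, IIB, IIA$^*$ and IIB$^*$. The other two come from degenerate tori.

\medskip
Finally, in section \ref{Curved} we pass to curved superspace, where the flat twisted complex reappears as the associated graded of the twisted de Rham complex. Its cohomology is so small in low degrees that the RR super-flux is determined, up to one real constant, by the odd distributions and the NS 3-form (Theorem \ref{Rigidity}). We then prove that \eqref{Triangle} commutes with $\mathfrak b$ replaced by the tangent algebroid of a curved base (Theorem \ref{CurvedTDuality}). The torus bundles may be nontrivial, and the causal type of their fibers may change from point to point. Throughout we work with real coefficients and abelian dualities. We make no claim about integral K-theory or non-abelian T-duality.

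\medskip
\noindent{\bf Related literature.}
The transform we use is that of \cite{Ho,BEM,BHM}, and its interpretation as a map of Clifford modules is in \cite{CG}. RR fields are treated as bispinors under T-duality in \cite{Ha}. Local T-duality rules on curved superspace were derived in \cite{CLPS} and, for all superfields and one isometry, in \cite{BJ}. Doubled superspace with separate left and right supersymmetry appears in \cite{HKS,Ce,Bu}. Closest to section \ref{Curved} are Cederwall \cite{Ce}, who relates this geometry to a pair of pure spinors and packages the RR superfields as an orthosymplectic spinor, and Butter \cite{Bu}, who solves the Bianchi identities through dimension two and recovers the types II and II$^*$. Our existence criterion is a cohomological counterpart of the result of Tseytlin and Wulff \cite{TW} that $\kappa$-symmetry implies supergravity up to a Killing vector. Filtering superforms by their odd degree is a standard method, see \cite{BeH}, and the untwisted cohomology of the chiral supersymmetry algebra is computed in \cite{MSX}. The starred theories are due to Hull \cite{Hu}. Non-Riemannian frames are known from \cite{GO,MP}. Cyclification on curved superspace, from 11d to type IIA, is carried out in \cite{GS}. We have not found in the literature the computation of the twisted cohomology, the uniqueness statements that follow from it, the completeness of the list of six duals, or the global curved theorem in all frames.

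\section{Doubled supersymmetry and duality frames}
\label{Frames}

We begin by fixing conventions for spinors. We then introduce a family of super Lie algebras with 3-cocycle that contains both type II super-Minkowski spacetimes.

\medskip
As in \cite[section 2]{FSS}, dg-algebras are real and carry a degree and a super-parity, with the sign rule $\alpha\beta=(-1)^{nn'+\sigma\sigma'}\beta\alpha$ for bidegrees $(n,\sigma)$ and $(n',\sigma')$. A homomorphism of super $L_\infty$-algebras is a homomorphism of Chevalley--Eilenberg algebras in the opposite direction, not required to preserve augmentations. For a closed super-even element $H$ of degree 3 we put $d_H=d-H\wedge$. A \emph{twisted cocycle of parity $\epsilon\in\mathbb Z/2$} is a $d_H$-closed formal sum of super-even elements with degrees congruent to $\epsilon$. On $\CE(\mathfrak g)$, the twist together with such a cocycle is the same as a homomorphism $\mathfrak g\to\mathfrak l(\Sigma^\epsilon\mathrm{KU}/BU(1))$ \cite[Def.~4.6]{FSS}.

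\begin{defn}
Let $(V,\eta)$ be $\R^{9,1}$, and let $S$ be a real 16-dimensional half-spin representation. The other one is $S^*$. On $\mathbb S=S\oplus S^*$ we have Clifford operators with $\gamma(v)^2=\eta(v,v)$, whose two components $S\to S^*$ and $S^*\to S$ are symmetric. The Clifford volume element $\Gamma$ is $+1$ on $S$ and $-1$ on $S^*$. For $s,t\in S$ define $[s,t]\in V$ and $P(s)\in V$ by
$$
  \eta([s,t],v)=\langle\gamma(v)s,t\rangle\,,\qquad P(s)=[s,s]\,.
$$
Let $R=\R[\psi]$ be the ring of polynomials on $S$, with $\psi\in R\otimes S$ the tautological spinor. Let $I\subset R$ be the ideal generated by the components of $P(\psi)$, and put $A=R/I$.
\end{defn}

These ten components are linearly independent, since $\gamma(v)\neq0$ for $v\neq 0$. We use the following standard facts. See \cite{De,BH} for the first two and \cite{Ch,GKR} for the third.
\begin{itemize}
\item[(S1)] $\gamma(P(s))s=0$ for all $s$. In particular $P(s)$ is null.
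\item[(S2)] For real $s\neq0$ the vector $P(s)$ is nonzero and lies in a fixed half of the light cone.
\item[(S3)] The complex zero locus of $P$ is the cone of pure spinors, which is irreducible of codimension 5. Its coordinate ring is $A\otimes\mathbb C$. The degree $k$ part $A_k$ is absolutely irreducible under $\mathrm{Spin}(9,1)$, with highest weight $k$ times that of $S^*$.
\end{itemize}

\begin{lemma}\label{Identities}
Let $s,t\in S$, $\xi\in S^*$ and $v\in V$, possibly complex, and write $P=P(s)$. Then
\begin{align}
  \gamma(P)t&=-2\gamma([s,t])s\,,\label{I1}\\
  \gamma(P)\gamma(v)s&=2\eta(P,v)s\,,\label{I2}\\
  [s,\gamma(P)\xi]&=2\langle s,\xi\rangle P\,.\label{I3}
\end{align}
If $P\neq0$, then the maps $v\mapsto\gamma(v)s$ and $t\mapsto[s,t]$ have rank $9$.
\end{lemma}
\begin{proof}
Equation \eqref{I1} is the polarization of (S1), and \eqref{I2} follows from (S1) and the Clifford relation. Pairing \eqref{I2} with $\xi$ gives \eqref{I3}. Since transposition reverses products of Clifford operators, the Clifford relation also gives
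$$
  \langle\gamma(z)\gamma(w)\gamma(v)s,s\rangle
  =\eta(z,w)\eta(v,P)-\eta(z,v)\eta(w,P)+\eta(w,v)\eta(z,P)\,.
$$
Suppose that $\gamma(v)s=0$. Then the left side vanishes, and so does $\eta(v,P)$. Choosing $w$ with $\eta(w,P)=1$ we get $v=\eta(w,v)P$. Hence the kernel of the first map is the line through $P$. The second map is the transpose of the first.
\end{proof}

\begin{defn}\label{FrameDef}
Let $\mathbb D=V_1\oplus V_2$ be the sum of two copies of $V$, with the split quadratic form $q(v_1,v_2)=\eta(v_1,v_1)-\eta(v_2,v_2)$. Let $\psi_1,\psi_2$ be two tautological spinors, with components in bidegree $(1,\mathrm{odd})$, and put
$$
  \Pi=\big(P(\psi_1),P(\psi_2)\big)\;\in\;\R[\psi_1,\psi_2]\otimes\mathbb D\,.
$$
A \emph{frame} $\ff$ is a basis $(x_a,y^a)_{a=1}^{10}$ of $\mathbb D$ with $q(u^ax_a+w_ay^a)=-u^aw_a$. Its \emph{Lagrangian} is $L_\ff=\mathrm{span}(y^a)$. Writing $\Pi=c^ax_a+\tilde c_ay^a$, we define a super Lie algebra $\ft_\ff$ and a cochain $\mu_\ff$ by
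$$
  \CE(\ft_\ff)=\R[\psi_1,\psi_2]\otimes\Lambda[e^1,\dots,e^{10}]\,,\qquad
  d\psi_j=0\,,\qquad de^a=c^a\,,\qquad \mu_\ff=\tilde c_a\,e^a\,.
$$
\end{defn}

By (S1) we have $d\mu_\ff=-q(\Pi)=0$. The even part of $\ft_\ff$ is $\mathbb D/L_\ff$, and it is central. The twenty quadrics $c^a,\tilde c_a$ are linearly independent.

\begin{example}\label{Lorentzian}
For $g\in O(V)$ and any basis of $V$ there is a frame $\ff_g$ with
$$
  c^a=\big(P(\psi_2)+gP(\psi_1)\big)^a\,,\qquad
  \tilde c_a=\eta_{ab}\big(P(\psi_2)-gP(\psi_1)\big)^b\,.
$$
Its Lagrangian is $L_g=\{(v,-gv)\}$. For $g=1$ this gives type IIB super-Minkowski spacetime with its string cocycle. For $g$ a spacelike reflection it gives type IIA.
\end{example}

\begin{lemma}\label{Change}
The changes of frame that fix $L_\ff$ are generated by linear changes of the $e^a$, which leave $(\ft_\ff,\mu_\ff)$ unchanged, and by shifts, which add a coboundary to $\mu_\ff$. Every super-even coboundary of degree $3$ arises from a shift.
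\end{lemma}
\begin{proof}
After a linear change we may assume that the $y^a$ are fixed. Then $x_a\mapsto x_a+B_{ab}y^b$ with $B$ antisymmetric. This fixes $c^a$ and subtracts $B_{ab}c^ae^b=d(\tfrac12B_{ab}e^ae^b)$ from $\mu_\ff$. Any super-even 2-cochain is the sum of a term $\tfrac12B_{ab}e^ae^b$ and a quadric in $\psi_1,\psi_2$, and the latter is closed.
\end{proof}

\section{The spinor complex}
\label{SpinorComplex}

In this section there is a single spinor $\psi$, and $P=P(\psi)$. Since $P$ is null, $\gamma(P)$ is a differential on $R\otimes\mathbb S$. We obtain its cohomology from the free resolution of $A$. That resolution is known (see \cite{CR,GKR}), but we need its maps explicitly and so include a proof.

\medskip
We use the exactness criterion of Buchsbaum and Eisenbud \cite{BE} in the following form. Let $0\to E_m\xrightarrow{\varphi_m}\cdots\xrightarrow{\varphi_1}E_0$ be a complex of finite free modules over a complex polynomial ring. Suppose that, for each $k\geq1$, the generic ranks of $\varphi_k$ and $\varphi_{k+1}$ add up to the rank of $E_k$, and that $\varphi_k$ drops rank only in codimension at least $k$. Then the complex is exact at $E_1,\dots,E_m$.

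\begin{prop}\label{Resolution}
The sequence
$$
  0\longrightarrow R\xrightarrow{\;\varphi_5\;}R\otimes V\xrightarrow{\;\varphi_4\;}R\otimes S^*
  \xrightarrow{\;\varphi_3\;}R\otimes S\xrightarrow{\;\varphi_2\;}R\otimes V\xrightarrow{\;\varphi_1\;}R
$$
is exact, where
$$
  \varphi_5f=fP\,,\quad
  \varphi_4v=\gamma(v)\psi\,,\quad
  \varphi_3\xi=\gamma(P)\xi-2\langle\psi,\xi\rangle\psi\,,\quad
  \varphi_2t=[\psi,t]\,,\quad
  \varphi_1v=\eta(P,v)\,.
$$
\end{prop}
\begin{proof}
The four composites vanish by (S1), \eqref{I2}, \eqref{I3} and (S1), respectively. Exactness may be checked after complexification.

Evaluate at a complex spinor with $P\neq0$. There $\varphi_5$ and $\varphi_1$ have rank 1, and $\varphi_4$ and $\varphi_2$ have rank 9 by Lemma \ref{Identities}. If $2\eta(P,u)=1$, then $\gamma(u)$ is a contracting homotopy for $\gamma(P)$, so the ranks of the two components of $\gamma(P)$ add up to 16. These ranks are equal, because for non-null $w\perp P$ the invertible operator $\gamma(w)$ anticommutes with $\gamma(P)$. So both are 8. Now $\varphi_3$ differs from a component of $\gamma(P)$ by a map of rank at most one, and hence has rank at least 7. It has rank at most 7 because $\varphi_2\varphi_3=0$.

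The ranks are thus $1,9,7,9,1$ everywhere off the pure spinor cone. That cone has codimension 5, so the criterion applies.
\end{proof}

\begin{prop}\label{Chiral}
The map $f\mapsto f\psi$ induces an isomorphism
$$
  A\;\xrightarrow{\;\simeq\;}\;H\big(R\otimes\mathbb S,\gamma(P)\big)\,.
$$
\end{prop}
\begin{proof}
By (S1) the spinor $\psi$ is a cocycle. By \eqref{I2} the elements of $I\psi$ are coboundaries. So the map is well defined. We now use Proposition \ref{Resolution} three times.

\smallskip
\noindent{\bf (i)} \emph{Cocycles in $R\otimes S$ come from $A$.} Let $\gamma(P)t=0$. By \eqref{I1} we have $\varphi_4\varphi_2t=0$, so $\varphi_2t=fP=\varphi_2(f\psi)$ for some $f\in R$. Hence $t-f\psi=\varphi_3\xi$ for some $\xi$, which says that
$$
  t=\big(f-2\langle\psi,\xi\rangle\big)\psi+\gamma(P)\xi\,.
$$

\noindent{\bf (ii)} \emph{Cocycles in $R\otimes S^*$ are coboundaries.} Let $\gamma(P)\xi=0$. By \eqref{I3} we have $\langle\psi,\xi\rangle=0$. Hence $\varphi_3\xi=0$, and $\xi=\varphi_4v$ for some $v$. Then $\varphi_1v=\langle\psi,\xi\rangle=0$, so $v=\varphi_2t$ for some $t$. By \eqref{I1} we get $\xi=-\tfrac12\gamma(P)t$.

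\smallskip
\noindent{\bf (iii)} \emph{The map is injective.} Let $f\psi=\gamma(P)\xi$. Applying $\varphi_2$ and using \eqref{I3} gives $f=2\langle\psi,\xi\rangle$. Hence $\varphi_3\xi=0$, so $\xi=\varphi_4v$ and $f=2\eta(P,v)\in I$.
\end{proof}

\section{The D-brane supercocycles}
\label{Cocycles}

We can now list all twisted cocycles in all frames. Call a cochain \emph{bilinear} if it is linear in $\psi_1$ and linear in $\psi_2$, with arbitrary dependence on the $e^a$. We regard $A\otimes A$ as the quotient of $\R[\psi_1,\psi_2]$ by the components of $\Pi$.

\begin{theorem}\label{Cohomology}
For every frame $\ff$, the bilinear $d_{\mu_\ff}$-closed elements of $\CE(\ft_\ff)$ form a line. A generator $C_\ff$ of this line is a twisted cocycle of a definite parity $\epsilon(\ff)$, and the map
$$
  A\otimes A\longrightarrow H\big(\CE(\ft_\ff),d_{\mu_\ff}\big)\,,\qquad p\longmapsto[\,p\,C_\ff\,]\,,
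$$
is an isomorphism.
\end{theorem}
\begin{proof}
Let $\mathbb D$ act on $\Lambda[e]$ by $\rho(x_a)=\partial/\partial e^a$ and $\rho(y^a)=-e^a\wedge$. Then $\rho(w)^2=q(w)$. For $p\in\R[\psi_1,\psi_2]$ homogeneous and $\omega\in\Lambda[e]$, Definition \ref{FrameDef} gives
$$
  d_{\mu_\ff}(p\,\omega)=(-1)^{\deg p}\,p\,\rho(\Pi)\,\omega\,.
$$
The sign affects neither kernel nor image, so we may use $\rho(\Pi)$ as the differential.

There is a second Clifford module for $(\mathbb D,q)$, namely $\mathbb S\otimes\mathbb S$ with
$$
  \rho'(v_1,v_2)=\gamma(v_1)\otimes1+\Gamma\otimes\gamma(v_2)\Gamma\,.
$$
Both modules have dimension $2^{10}$, and the Clifford algebra is the algebra of real matrices of that size. Hence there is an isomorphism $J:\mathbb S\otimes\mathbb S\to\Lambda[e]$ of modules, unique up to a real factor. The involutions $\Gamma\otimes\Gamma$ and $(-1)^{\deg}$ both anticommute with $\mathbb D$, so $J$ matches them up to a sign. Therefore
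$$
  C_\ff:=J(\psi_1\otimes\psi_2)
$$
is bilinear and has a definite degree parity.

Under $J$ the twisted complex becomes the tensor product of the $\mathbb Z/2$-graded complexes
$$
  \big(R\otimes\mathbb S,\;\gamma(P(\psi_1))\big)\qquad\text{and}\qquad
  \big(R\otimes\mathbb S,\;\gamma(P(\psi_2))\Gamma\big)\,.
$$
The extra factor $\Gamma$ changes neither kernel nor image. The K\"unneth formula and Proposition \ref{Chiral} now give the stated isomorphism.

In particular, a bilinear cocycle equals $\lambda C_\ff+d_{\mu_\ff}\beta$ with $\lambda\in\R$ and $\beta\in\Lambda[e]$. The second term has no bilinear component, so the cocycle is $\lambda C_\ff$.
\end{proof}

We call $C_\ff$ the \emph{D-brane cocycle} of the frame. The differential raises the degree in the spinors by exactly two, so the theorem applies term by term to formal sums. The super-even classes are the $[pC_\ff]$ with $p$ of even degree, and they all have parity $\epsilon(\ff)$. Hence every twisted cocycle of the opposite parity is a coboundary.

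\begin{example}\label{Known}
The sums $\sum_p\mu_{Dp}$ of \cite[Def.~4.7, Def.~4.9]{FSS} are nonzero twisted cocycles in the IIA and IIB frames. They are bilinear, because the matrices that define them are off-diagonal with respect to $(\psi_1,\psi_2)$. So each is a multiple of $C_\ff$. In particular $\epsilon=0$ for type IIA and $\epsilon=1$ for type IIB.
\end{example}

\begin{cor}\label{Invariant}
The Lorentz-invariant twisted cohomology is $\R\cdot C$ in type IIB. In type IIA it is the free module $\R[\mu_{D0}]\cdot C$, where $\mu_{D0}$ is the invariant pairing of $\psi_1$ with $\psi_2$.
\end{cor}
\begin{proof}
The connected semisimple group $\mathrm{Spin}^+(9,1)$ preserves the line through $C$, so it fixes $C$. It remains to find the invariants in $A\otimes A$. In type IIB both spinors transform in $S$, and in type IIA one of them transforms in $S^*$. By (S3) and Schur's lemma, the summand of bidegree $(k,l)$ has an invariant only for $k=l=0$ in the first case and for $k=l$ in the second, and the invariant is unique up to scale. The powers $\mu_{D0}^k$ are nonzero because $A\otimes A$ is a domain.
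\end{proof}

\begin{remark}[Size of the cohomology]
The generators of the modules in Proposition \ref{Resolution} lie in degrees $0,2,3,5,6,8$. So the twisted cohomology, graded by the degree in the spinors, has Hilbert series
$$
  t^2\,(1+5t+5t^2+t^3)^2\,/\,(1-t)^{22}\,.
$$
\end{remark}

\section{Toroidal T-duality}
\label{Toroidal}

The purpose of this section is to prove T-duality in all frames. We first recall the coefficients and the isomorphism $\phi_T$, in a form that also serves in the curved case. The indices $i,j$ run from $1$ to $n$.

\begin{defn}\label{Datum}
A \emph{T-duality datum} of rank $n$ in a dg-algebra $\cB$ consists of closed super-even elements $\kappa^i,\tilde\kappa_i$ of degree 2 and a super-even element $h$ of degree 3 with $dh=-\kappa^i\tilde\kappa_i$. It defines two extensions by super-even generators of degree 1, each with a closed twist:
$$
  \cB[\theta]:\;\; d\theta^i=\kappa^i\,,\;\; H=h+\tilde\kappa_i\theta^i\,;
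  \qquad\quad
  \cB[\tilde\theta]:\;\; d\tilde\theta_i=\tilde\kappa_i\,,\;\;\tilde H=h+\kappa^i\tilde\theta_i\,.
$$
Let $\fk_n^\epsilon$ be the $L_\infty$-algebra whose CE-algebra is freely generated by a datum $(\kappa,\tilde\kappa,h)$ and by elements $\omega_{N,k}$ of degree $k\in\mathbb Z$, for $N\subset\{1,\dots,n\}$ and $k+|N|\equiv\epsilon$. Their differentials are defined by the equation $d_H\big(\sum\omega_{N,k}\theta^N\big)=0$.
\end{defn}

Here $d^2=0$ follows from $dH=0$. By construction, a homomorphism $\CE(\fk_n^\epsilon)\to\cB$ is the same as a datum in $\cB$ together with a twisted cocycle $F$ of parity $\epsilon$ on $\cB[\theta]$. We denote it by $\red(H,F)$, the \emph{double dimensional reduction}. Up to the signs of generators, $\fk_1^\epsilon$ is the cyclification in \cite[Prop.~5.1]{FSS}. For general $n$ compare the geometric toroidification in \cite{GSS}.

\medskip
Let $\int:\cB[\tilde\theta,\theta]\to\cB[\tilde\theta]$ extract the coefficient of $\theta^1\cdots\theta^n$, written on the right. \emph{Hori's transform} is
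$$
  \tau:\cB[\theta]\longrightarrow\cB[\tilde\theta]\,,\qquad
  \tau F=\int\exp(\theta^i\tilde\theta_i)\,F\,.
$$
The next statement is well known \cite{Ho,BHM,CG,FSS,GSS}.

\begin{prop}\label{Hori}
The map $\tau$ is left $\cB$-linear, sends $\theta^N$ to $\pm\tilde\theta_{N^c}$, and satisfies $d_{\tilde H}\tau=\tau d_H$. There is an isomorphism $\phi_T:\fk_n^\epsilon\to\fk_n^{\epsilon+n}$, exchanging $\kappa$ with $\tilde\kappa$, such that
$$
  \phi_T\circ\red(H,F)=\red(\tilde H,\tau F)\,.
$$
\end{prop}
\begin{proof}
The first two claims follow by expanding the exponential. Since $d(\theta^i\tilde\theta_i)=\tilde H-H$, multiplication by the exponential intertwines $d_H$ with $d_{\tilde H}$. The map $\int$ commutes with $d$ and with left multiplication by $\tilde H$. This proves the third claim. Now apply $\tau$ to the universal cocycle $\sum\omega_{N,k}\theta^N$. The result is classified by a homomorphism $\phi_T$ with the required property. It is a signed bijection on generators, hence an isomorphism.
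\end{proof}

\begin{defn}\label{DualFrame}
For a frame $\ff$ and $1\leq n\leq10$, the \emph{T-dual frame} $\tilde\ff$ is obtained by exchanging $x_i$ with $y^i$ for $i\leq n$. The \emph{base} $\mathfrak b$ is the super Lie algebra whose CE-algebra is generated by $\psi_1,\psi_2$ and the $e^a$ with $a>n$. It carries the datum
$$
  \kappa^i=c^i\,,\qquad\tilde\kappa_i=\tilde c_i\,,\qquad h=\textstyle\sum_{a>n}\tilde c_ae^a\,,
$$
whose two extensions are $(\CE(\ft_\ff),\mu_\ff)$ and $(\CE(\ft_{\tilde\ff}),\mu_{\tilde\ff})$.
\end{defn}

By Lemma \ref{Change}, any subspace of the even part of $\ft_\ff$ can serve as the span of the first $n$ directions.

\begin{theorem}\label{FlatTDuality}
Let $\ff$ be any frame, let $1\leq n\leq10$, and write $\mu,C,\epsilon$ and $\tilde\mu,\tilde C,\tilde\epsilon$ for the data of $\ff$ and $\tilde\ff$.
\begin{itemize}
\item[\bf(i)] We have $\tilde\epsilon=\epsilon+n$. With $\tilde C$ suitably normalized, $\tau C=\tilde C$ and the triangle \eqref{Triangle} commutes.
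\item[\bf(ii)] Under the isomorphisms of Theorem \ref{Cohomology}, the map that $\tau$ induces on twisted cohomology is the identity of $A\otimes A$.
\item[\bf(iii)] Every $\R[\psi_1,\psi_2]$-linear isomorphism between the two twisted cohomologies is a real multiple of this map.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{Hori}, the transform $\tau$ is a bijective chain map that shifts the degree parity by $n$ and does not touch the spinors. So $\tau C$ is a nonzero bilinear cocycle, and by Theorem \ref{Cohomology} we may take it as $\tilde C$. The same proposition then gives \eqref{Triangle}. Part (ii) is the equation $\tau(pC)=p\tilde C$. An isomorphism as in (iii) is multiplication by a unit of the graded domain $A\otimes A$, and such a unit is a constant.
\end{proof}

\begin{remark}[The case of a spacelike circle]
Take the IIA frame and $n=1$, with a spacelike direction. By Example \ref{Known}, part (i) is then \cite[Theorem 5.3]{FSS}. The one constant involved is fixed by comparing the D0-cochain with the D1-cochain, and all the other branes follow.
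\end{remark}

\section{The six T-dual super-spacetimes}
\label{Six}

So far we have shown that the family of frames is closed under T-duality. Here we show that it is a single T-duality class, and we list its members.

\begin{defn}
A \emph{pair} $(\mathfrak g,\mu)$ is a finite-dimensional real super Lie algebra with a super-even 3-cocycle. An \emph{isomorphism} of pairs is an isomorphism of super Lie algebras that matches the cohomology classes of the cocycles. An even central element $z$ and an even linear form $\theta$ with $\theta(z)=1$ exhibit a pair as the first extension of a datum of rank one in $\CE(\mathfrak g/\R z)$. Passing to the second extension is an \emph{elementary T-duality}. Two pairs are \emph{T-dual} if they are joined by a chain of isomorphisms and elementary T-dualities.
\end{defn}

Fix a null vector $k\in V$ and a complement $\R^8$ of $\R k$ in $k^\perp$. For $g\in O(8)$ we have the Lagrangian
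$$
  L^0_g=\R(k,0)\oplus\R(0,k)\oplus\{(v,-gv):v\in\R^8\}\,.
$$

\begin{theorem}\label{Classification}
The pairs T-dual to type IIA super-Minkowski spacetime are, up to isomorphism, exactly the $(\ft_\ff,\mu_\ff)$. They form six isomorphism classes, represented by the following Lagrangians:
\begin{center}\upshape
\begin{tabular}{|c|c||c|c|}
\hline
Type & Lagrangian & Type & Lagrangian\\
\hline
IIA & $L_g$, $g$ a spacelike reflection & IIB & $L_g$, $g=1$\\
IIA$^*$ & $L_g$, $g$ a timelike reflection & IIB$^*$ & $L_g$, $g=-1$\\
IIA$^0$ & $L^0_g$, $\det g=1$ & IIB$^0$ & $L^0_g$, $\det g=-1$\\
\hline
\end{tabular}
\end{center}
Any two of them are related, up to isomorphism, by one toroidal T-duality. None has a nonzero odd central element.
\end{theorem}
\begin{proof}
{\bf (i)} \emph{The frames form one T-duality class.} By Lemma \ref{Change}, a pair isomorphic to that of a frame is itself the pair of a frame. Given $z$ and $\theta$, a linear change makes $e^1=\theta$ and $e^a(z)=0$ for $a>1$. The elementary T-dual is then the pair of $\tilde\ff$ with $n=1$.

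Conversely, let $L\neq L'$ be Lagrangians with $\dim(L\cap L')=10-n$. Choose a basis $y^a$ of $L$ whose last $10-n$ members span $L\cap L'$. The spaces $L/(L\cap L')$ and $L'/(L\cap L')$ are dually paired, so we can choose $x_1,\dots,x_n\in L'$ and complete these vectors to a frame $\ff$. Then $L_\ff=L$ and $L_{\tilde\ff}=L'$. The passage from $\ff$ to $\tilde\ff$ is a composite of $n$ elementary T-dualities.

\smallskip
\noindent{\bf (ii)} \emph{Isomorphism classes are orbits of Lagrangians under $G=SO^+(V_1)\times SO^+(V_2)$.} Elements of $G$ lift to transformations of $(\psi_1,\psi_2)$ under which $\Pi$ is equivariant. With Lemma \ref{Change}, this shows that Lagrangians in one orbit give isomorphic pairs.

Conversely, consider an isomorphism between the pairs of $\ff$ and $\ff'$, with odd part $u\in GL(S\oplus S)$. By Lemma \ref{Change} we may assume that it matches the generators $e^a$ and the cocycles exactly. Then it matches the $c^a$ and the $\tilde c_a$. So $\Pi(us)=m\,\Pi(s)$ for all $s\in S\oplus S$, where $m$ is the isometry of $\mathbb D$ that takes $\ff$ to $\ff'$. We must show that $m\in G$.

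By (S2) and Lemma \ref{Identities}, the map
\begin{equation}\label{ad}
  S\oplus S\longrightarrow\mathbb D\,,\qquad (t_1,t_2)\longmapsto\big([s_1,t_1],[s_2,t_2]\big)
\end{equation}
has rank 9 times the number of nonzero components of $s=(s_1,s_2)$. Hence $u$ permutes the two summands $S$, and $m$ permutes $V_1$ and $V_2$. It cannot exchange them, since $q$ has different signatures on the two. On each summand we therefore have $P(us)=mP(s)$ with $m\in O(V)$. By (S2), $m$ preserves the time orientation. The equation also says that $u^T\gamma(mv)u=\gamma(v)$ on $S$. Inverting this for non-null $v$ gives $u^{-1}\gamma(mv)u^{-T}=\gamma(v)$ on $S^*$. So $u\oplus u^{-T}$ conjugates $\gamma(v)$ to $\gamma(mv)$. It commutes with the volume element $\Gamma$, and therefore $\det m=1$.

\smallskip
\noindent{\bf (iii)} \emph{There are six orbits.} For a Lagrangian $L$, the projection of $L$ to $V_1$ is the orthogonal complement of $L\cap V_1$ in $V_1$, and its kernel is $L\cap V_2$. So $L\cap V_1$ and $L\cap V_2$ have the same dimension. Being isotropic in Minkowski space, they have dimension 0 or 1.

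In the first case $L=L_g$ for some $g\in O(V)$, and the orbits correspond to the four components of $O(V)$. In the second case we use $G$ to move both lines to $\R k$, and then $L=L^0_g$ for some $g\in O(8)$. The stabilizer of $\R k$ in $SO^+(V)$ acts on $k^\perp/\R k$ with image $SO(8)$. So the orbits correspond to the two components of $O(8)$.

\smallskip
\noindent{\bf (iv)} \emph{There is no odd center.} If $s\neq0$ were odd and central, then the image of \eqref{ad} would lie in $L$. But that image contains a 9-dimensional subspace of $V_1$ or of $V_2$, which is not isotropic.
\end{proof}

The last statement means that the class cannot be enlarged by allowing fermionic T-dualities along odd central elements.

\begin{example}\label{Types}
Dualize $\ff_g$ along a subspace $W\subset V$. The dual Lagrangian is
$$
  \{(g^{-1}w,w):w\in W\}\oplus\{(-g^{-1}w,w):w\in W^\perp\}\,.
$$
If $W$ is nondegenerate, this is $L_{rg}$, where $r$ is $-1$ on $W$ and $+1$ on $W^\perp$. If $W$ is degenerate, it meets $V_2$ in a null line. So the dual of type IIA along a spacelike, timelike or null line is IIB, IIB$^*$ or IIB$^0$, respectively. Its dual along a Lorentzian or degenerate plane is IIA$^*$ or IIA$^0$. By Theorem \ref{FlatTDuality}, the letter A or B records the parity $\epsilon$.
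\end{example}

\begin{remark}[The non-Lorentzian types]
The algebras of types IIA$^0$ and IIB$^0$ have eight transverse generators with $de=P(\psi_2)+gP(\psi_1)$ and two more with
$$
  de^9=\eta(k,P(\psi_1))\,,\qquad de^{10}=\eta(k,P(\psi_2))\,.
$$
These two quadrics have rank 8, whereas in the other four types every nonzero linear combination of the $de^a$ has rank at least 16. So the algebras differ from the other four even when the 3-cocycle is forgotten. The splitting $8+2$ is the one familiar from non-relativistic strings \cite{GO,MP}.
\end{remark}

\section{Curved superspace}
\label{Curved}

We now let the frame vary over a supermanifold. Supermanifolds are real and smooth, and $\cO$ denotes the structure sheaf. For a distribution $\cD$ of purely odd rank, let $\cF_k$ be the sheaf of forms that are killed by any $k+1$ contractions with sections of $\cD$. Write $\sigma_k:\cF_k\to\gr_k=\cF_k/\cF_{k-1}$ for the \emph{symbol}.

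\begin{defn}\label{Superspace}
A \emph{type II superspace} is a supermanifold $X$ of dimension $10|32$ with a closed super-even 3-form $H$ and a distribution $\cD=\cD_1\oplus\cD_2$, subject to the following condition. Locally there are a coframe $(e^a,\psi_1,\psi_2)$ and a frame of $\mathbb D$ with coefficients in the even functions, such that $\cD_1=\ker(e,\psi_2)$, $\cD_2=\ker(e,\psi_1)$ and
\begin{equation}\label{Constraints}
  de^a\equiv c^a\,,\qquad H\equiv\tilde c_a\,e^a\pmod{\cF_1}\,.
\end{equation}
A \emph{D-brane flux} on $X$ is a form $F$ with $d_HF=0$ such that $\iota_\xi\iota_\zeta F=0$ whenever $\xi$ and $\zeta$ both lie in $\cD_1$ or both lie in $\cD_2$.
\end{defn}

In such an \emph{adapted} coframe, $\cF_k$ consists of the forms of degree at most $k$ in the $\psi$'s. A D-brane flux is a $d_H$-closed form in $\cF_2$ with bilinear symbol.

\begin{remark}[Supergravity]
For a constant IIA or IIB frame, \eqref{Constraints} is the set of constraints that $\kappa$-symmetry of the superstring imposes \cite{TW}. They hold on every type II supergravity background, and the sum of the RR super field strengths (see \cite{BT}) is then a D-brane flux. We assume nothing beyond \eqref{Constraints}.
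\end{remark}

Differentiating a function or a $\psi$ raises the filtration by at most one. So $d_H\cF_k\subset\cF_{k+2}$, and $\sigma_{k+2}\circ d_H=\delta\circ\sigma_k$, where $\delta$ is $\cO$-linear and is given by the flat formula $\pm\rho(\Pi)$.

\begin{lemma}\label{Graded}
Locally there is a bilinear super-even $C\in\gr_2$, of definite degree parity $\epsilon$, such that $p\mapsto[pC]$ is an isomorphism $\cO\otimes A\otimes A\to H(\gr,\delta)$. The bilinear $\delta$-closed elements are the multiples $fC$ with $f\in\cO$. Moreover:
\begin{itemize}
\item[\bf(i)] a $d_H$-closed form in $\cF_1$ vanishes;
\item[\bf(ii)] a $d$-closed $2$-form in $\cF_1$ vanishes.
\end{itemize}
\end{lemma}
\begin{proof}
The isomorphisms $J$ from the proof of Theorem \ref{Cohomology} form a principal $\R^\times$-bundle over the manifold of frames. So locally we can choose $J$ with coefficients in the even functions. It identifies $(\gr,\delta)$ with the tensor product of $\cO$ and the flat complex, and the first two claims follow from that theorem. In $\gr_0$ and $\gr_1$ there are neither cohomology classes nor coboundaries. So $\delta$ is injective there, which proves (i).

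For (ii), let $\omega$ be a closed 2-form with $\sigma_1\omega=\lambda_ae^a$, where the $\lambda_a$ are linear in the $\psi$'s. Then $\lambda_ac^a=0$. We claim that the map $(\lambda_a)\mapsto\lambda_ac^a$ is injective. It suffices to check this for real frames, since a matrix of even functions that is injective at every point is locally split injective.

Write $\lambda_ay^a=(\lambda',\lambda'')$. This is a linear function of $(\psi_1,\psi_2)$ with values in $L\subset V_1\oplus V_2$, and the equation $\lambda_ac^a=0$ reads
$$
  \eta(\lambda',P(\psi_1))=\eta(\lambda'',P(\psi_2))\,.
$$
Comparing degrees in $\psi_1$ and $\psi_2$ shows that $\lambda'$ depends only on $\psi_1$ and $\lambda''$ only on $\psi_2$, and that both sides vanish. Setting $\psi_2=0$, we see that $\lambda'$ takes values in $L\cap V_1$, which is at most a line. Then $\eta(\lambda',P(\psi_1))=0$ forces $\lambda'=0$. In the same way $\lambda''=0$, and the claim follows.

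Hence $\omega=\tfrac12\omega_{ab}e^ae^b$. Now $\sigma_2(d\omega)=\omega_{ab}c^ae^b=0$ gives $\omega=0$.
\end{proof}

\begin{prop}\label{Obstruction}
Locally there are super-even forms $F_0\in\cF_2$, of degree parity $\epsilon$ and with symbol $C$, and $\chi$, of degree $1$, together with even functions $K^a$, such that
\begin{equation}\label{chi}
  d_HF_0\equiv\chi F_0\pmod{\cF_2}\,,\qquad\quad d\chi\equiv K^a\tilde c_a\pmod{\cF_1}\,.
\end{equation}
The $K^a$ are the components of a global section $K$ of $TX/\cD$ that depends on no choices.
\end{prop}
\begin{proof}
Lift $C$ to a form $F_0$ of the same parities. Since $\delta C=0$, we have $d_HF_0\in\cF_3$. Its symbol is $\delta$-closed, so by Lemma \ref{Graded} it equals $\chi C+\delta\beta$, with $\chi$ linear in the $\psi$'s and $\beta\in\gr_1$. We may take $\chi$ super-even and $\beta$ of the same parities as $C$. After subtracting a lift of $\beta$ from $F_0$, we have
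$$
  E:=d_HF_0-\chi F_0\;\in\;\cF_2\,.
$$
Since $\chi^2=0$, it follows that $d_HE=-d\chi\,F_0+\chi E$. Taking symbols in degree 4 shows that $\sigma_2(d\chi)\,C$ is $\delta$-exact. By Lemma \ref{Graded} this means that $\sigma_2(d\chi)=Z_ac^a+K^a\tilde c_a$ for even functions $Z_a,K^a$. Replacing $\chi$ by $\chi-Z_ae^a$ gives \eqref{chi}.

The second congruence in \eqref{chi} can be written without a coframe as $d\chi\equiv\iota_KH$. Let $(F_0',\chi',K')$ be another solution, possibly in another adapted coframe. Then $F_0'\equiv uF_0$ modulo $\cF_1$, with $u$ even and invertible. Applying $d_H$ shows that $\sigma_1(du+u\chi-u\chi')\,C$ is $\delta$-exact, so $\chi'\equiv\chi+u^{-1}du$ modulo $\cF_0$. Therefore $(K'-K)^a\tilde c_a$ is a combination of the $c^a$. Since the twenty quadrics are linearly independent, $K'=K$.
\end{proof}

\begin{theorem}\label{Rigidity}
Let $X$ be a connected type II superspace.
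\begin{itemize}
\item[\bf(i)] The real vector space of D-brane fluxes on $X$ has dimension at most one. A nonzero flux is a twisted cocycle of parity $\epsilon$, and its symbol is $fC$ with $f$ invertible.
\item[\bf(ii)] Every point has a neighborhood that carries a nonzero D-brane flux if and only if $K=0$. In that case the D-brane fluxes form a local system of rank one.
\end{itemize}
\end{theorem}
\begin{proof}
Let $F$ be a D-brane flux. Locally $\sigma_2F=fC$ for a function $f$, and by Lemma \ref{Graded}(i) the symbol determines $F$. Since $F-fF_0\in\cF_1$, the degree 3 symbol of the equation $d_HF=0$ says that $\sigma_1(df+f\chi)\,C$ is $\delta$-exact. Hence
$$
  df+f\chi=g_ae^a
$$
for some functions $g_a$. Applying $d$ and reducing modulo $\cF_1$ gives $fK^a\tilde c_a=g_ac^a$. By linear independence,
\begin{equation}\label{Parallel}
  df=-f\chi\,,\qquad fK=0\,.
\end{equation}

Suppose that $f$ has the value zero at some point. The first equation in \eqref{Parallel}, restricted to the reduced manifold, shows that $f$ lies in the nilpotent ideal $\mathcal J\subset\cO$ near that point. If $f\in\mathcal J^r$ with $r\geq1$, then the same equation puts all odd derivatives of $f$ in $\mathcal J^r$, and so $f\in\mathcal J^{r+1}$. Thus $f=0$ near the point. The set of points where the value of $f$ is zero is therefore open and closed. So evaluation of $f$ at one point is injective on the space of fluxes, and $f$ is invertible if $F\neq0$. The components of $F$ with respect to the two parities are again fluxes, and only the super-even one of degree parity $\epsilon$ can have invertible $f$. This proves (i). By \eqref{Parallel}, the existence of a nonzero flux also forces $K=0$.

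Conversely, let $K=0$. Then $d\chi$ is a closed 2-form in $\cF_1$, so it vanishes by Lemma \ref{Graded}(ii). Locally $\chi=d\Phi$ with $\Phi$ even, and then $d_H(e^{-\Phi}F_0)\in\cF_2$. The symbol of this form is $\delta$-closed and has degree parity $\epsilon+1$, whereas the cohomology in $\gr_2$ has degree parity $\epsilon$. So the symbol equals $\delta\beta$ for some $\beta\in\cF_0$. Put
$$
  F=e^{-\Phi}F_0-\beta\,.
$$
Then $d_HF$ is $d_H$-closed and lies in $\cF_1$, so it vanishes by Lemma \ref{Graded}(i). Thus $F$ is a D-brane flux with symbol $e^{-\Phi}C$. Together with (i) this proves (ii).
\end{proof}

We turn to T-duality. Let $X\to Y$ be a principal $T^n$-bundle over a connected supermanifold, with $1\leq n\leq 10$, and let $X$ carry an invariant type II structure $(H,\cD_1,\cD_2)$. The vertical bundle has purely even rank and $\cD$ has purely odd rank. So connections that vanish on $\cD$ exist locally, and by a partition of unity also globally. Choose one, $\theta^i$, with curvature $\kappa^i$.

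\begin{defn}\label{DualBundle}
Suppose that the contraction of $H$ with any two vertical vectors vanishes, so that $H=h+\tilde\kappa_i\theta^i$ for a T-duality datum $(\kappa,\tilde\kappa,h)$ in $\Omega^\bullet(Y)$. A \emph{T-dual} of $X$ is a principal $T^n$-bundle $\tilde X\to Y$ with a connection $\tilde\theta_i$ of curvature $\tilde\kappa_i$. We equip it with $\tilde H=h+\kappa^i\tilde\theta_i$ and with the horizontal lifts $\tilde\cD_1,\tilde\cD_2$ of the images of $\cD_1,\cD_2$ in $TY$.
\end{defn}

This is the usual notion of T-dual torus bundles \cite{BEM,BHM}, supplemented by the odd distributions. The condition on $H$ is empty for $n=1$. The invariant forms on $X$ and $\tilde X$ are $\Omega^\bullet(Y)[\theta]$ and $\Omega^\bullet(Y)[\tilde\theta]$, so Proposition \ref{Hori} applies with $\cB=\Omega^\bullet(Y)=\CE(TY)$.

\begin{theorem}\label{CurvedTDuality}
Every T-dual $\tilde X$ of $X$ is a type II superspace, with local frames T-dual to those of $X$. All D-brane fluxes on $X$ and on $\tilde X$ are $T^n$-invariant, and Hori's transform is an isomorphism between the two spaces of fluxes. In particular, if $X$ carries a nonzero flux $F$, then $\tilde X$ carries a nonzero flux, unique up to scale, and for exactly one choice $\tilde F$ of it the following diagram commutes:
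$$
  \xymatrix@C=8em@R=1.2em{
    & \fk_n^{\epsilon+n}
    \\
    TY
    \ar[ur]^{\red(\tilde H,\tilde F)}
    \ar[dr]_{\red(H,F)}
    \\
    & \fk_n^{\epsilon} \ar[uu]^{\simeq}_{\phi_T}
  }
$$
\end{theorem}
\begin{proof}
We first find a convenient coframe. Restrict an adapted coframe and its frame to the image of a local section of $X\to Y$, and extend them invariantly. The result is again adapted. Indeed, $d(ue^a)\equiv u\,de^a$ modulo $\cF_1$ for every function $u$, so the conditions \eqref{Constraints} are tensorial, and they hold along the section.

Adaptedness is also preserved by linear changes of the $e^a$, with the corresponding change of frame, and by adding multiples of the $e^a$ to the $\psi$'s. So we may arrange that $e^i=\theta^i$ for $i\leq n$, and that the $\psi$'s and the $e^a$ with $a>n$ form a coframe on $Y$. Then \eqref{Constraints} is equivalent to the following congruences on $Y$, modulo $\cF_1$:
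$$
  \kappa^i\equiv c^i\,,\qquad\tilde\kappa_i\equiv\tilde c_i\,,\qquad
  de^a\equiv c^a\;\;(a>n)\,,\qquad h\equiv\textstyle\sum_{a>n}\tilde c_ae^a\,.
$$
They are symmetric under the exchange of $(\kappa^i,c^i)$ with $(\tilde\kappa_i,\tilde c_i)$. Hence $(\tilde\theta_i,e^a,\psi_1,\psi_2)$ is an adapted coframe on $\tilde X$ for the T-dual frame, and $\tilde X$ is a type II superspace.

The compact connected group $T^n$ acts continuously on the space of D-brane fluxes of $X$. By Theorem \ref{Rigidity} this real vector space has dimension at most one, so the action is trivial. The same holds for $\tilde X$.

Finally, $\tau$ is a bijection on invariant forms and intertwines $d_H$ with $d_{\tilde H}$. In the coframes above it acts only on the $\theta$'s, so it preserves the degrees in $\psi_1$ and in $\psi_2$. Hence an invariant form $F$ is a D-brane flux if and only if $\tau F$ is one. By Proposition \ref{Hori}, the diagram commutes precisely for $\tilde F=\tau F$.
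\end{proof}

\begin{remark}[Fibers that change their causal type]
Let $X$ be a type IIA supergravity background and let $n=1$. By Example \ref{Types}, the dual $\tilde X$ has type IIB where the circle is spacelike, type IIB$^*$ where it is timelike, and type IIB$^0$ where it is null. The dual metric given by the Buscher rules is singular on the null locus. Theorem \ref{CurvedTDuality} shows that the dual distributions, the dual 3-form and the dual RR super-flux, in the gauge of Definition \ref{DualBundle}, are smooth across it.
\end{remark}

\end{document}
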